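\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\sub}{\preccurlyeq}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmEnds}{Theorem~\ref{Thm:Ends}}
\newtheorem*{ThmCoh}{Theorem~\ref{Thm:Cohomology}}
\newtheorem*{ThmDim}{Theorem~\ref{Thm:Dimension}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

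\begin{document}

\title{The ends of the non-orientable curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a non-orientable surface with $g$ crosscaps and $b$ boundary
components, where $g+b\ge 4$. The curve complex of $N$ has one end, and its
Gromov boundary is connected, exactly when $g+b\ge5$. The reduced cohomology
of the boundary begins in degree $g+b-4$. For infinitely many $N$ the boundary
is not a N\"obeling space.
\end{abstract}

\maketitle

\section{Introduction}

Let $N=N_{g,b}$ be the compact connected non-orientable surface with $g\ge1$
crosscaps and $b$ boundary components. A {\em curve} is the isotopy class of a
simple loop, one- or two-sided, which bounds neither a disk nor a M\"obius band
and is not parallel into $\bdy N$. The {\em curve complex} $\calC(N)$ has a
simplex for each finite set of curves that can be made disjoint. We write $d_N$
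for distance in its one-skeleton and $B(\omega,r)$ for the set of vertices
within distance $r$ of $\omega$. Throughout we assume $g+b\ge4$. Then $\calC(N)$
is connected and Gromov hyperbolic~\cite{BF,MS}.

For an orientable surface of genus at least two with one boundary component,
S.\,Schleimer~\cite{Sch} proved that the curve complex has one end. P.\,Storm
asked whether the Gromov boundary is connected. After the partial results
of~\cite{LS,LMS}, D.\,Gabai answered this for all orientable
surfaces~\cite{Gab09} and went on to prove higher connectivity~\cite{Gab14}.
A.\,Wright~\cite{Wri} showed that the boundary is {\em linearly connected}: any
two points lie on a path whose diameter is at most a fixed multiple of their
distance. S.\,Hensel and P.\,Przytycki~\cite{HP} conjectured that the boundary
is always a N\"obeling space.

These results all assume orientability. Gabai begins with a generic path of
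measured laminations, and almost every point of such a path is filling. On $N$,
almost every measured lamination has a one-sided closed leaf~\cite{DN}. As far
as we know, the only non-orientable case understood so far is $N_{1,3}$, whose
curve complex is quasi-isometric to a tree~\cite{Sze}. We answer Storm's
question for every non-orientable surface.

\begin{ThmEnds}
If $g+b\ge5$ then the complement of every ball in $\calC(N)$ spans a connected
complex, and $\bdy\calC(N)$ is path connected and linearly connected. If
$g+b=4$ then $\calC(N)$ has more than one end and $\bdy\calC(N)$ is
disconnected.
\end{ThmEnds}

The threshold is the first case of an exact statement in all degrees. All
homology and cohomology has coefficients in $\ZZ/2$, and cohomology is \v{C}ech
cohomology.

\begin{ThmCoh}
The reduced cohomology of $\bdy\calC(N)$ vanishes in degrees less than $g+b-4$
and is non-zero in degree $g+b-4$.
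\end{ThmCoh}

So here a crosscap counts as a puncture. For dimension it can count for more.

\begin{ThmDim}
If $g\ge4$ is even and $b\le1$ then $\dim\bdy\calC(N)\ge g+b-3$, and
$\bdy\calC(N)$ is not a N\"obeling space.
\end{ThmDim}

Thus the conjecture of Hensel and Przytycki does not extend to non-orientable
surfaces. Also, $\calC(N_{4,0})$ is neither one-ended nor quasi-isometric to a
tree. We prove nothing about the original, orientable, conjecture. We also
leave open:

\begin{question}
What is the dimension of $\bdy\calC(N)$? Do its homotopy groups vanish in
degrees less than $g+b-4$?
\end{question}

\subsection*{Sources of the ideas}

Our argument for complements of balls resembles that of~\cite{Sch}: first walk
away from the ball, then find a
connected set lying far outside it. The first step rests on the observation, used
there, that moving far inside a subsurface forces geodesics to pass its
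boundary. We use it in the limiting form due to T.\,Kobayashi~\cite{Kob}.
Section~\ref{Sec:Walk} adapts Schleimer's argument that there are no dead ends.
His far connected set is a fibre of the Birman map, which exists only when
$b=1$. In Section~\ref{Sec:Outermost} we obtain such sets for all $b$, by
deleting outermost subsurfaces one at a time. Pushing across outermost curves
appears in~\cite{Wri}, the count of dimensions resembles that of~\cite{Gab14},
and the Baire argument is in the spirit of Sierpi\'nski's theorem on continua.
In Section~\ref{Sec:Birman} Schleimer's fibres, and his swing by a
pseudo-Anosov point-push, supply an extra dimension. Fibres over laminations,
and branched covers, were used to study the boundary in~\cite{LS,LMS}.

\section{Definitions and background results}

Replace the boundary components of $N$ by cusps and fix a complete hyperbolic
metric of finite area. Curves are now simple closed geodesics. Let $S\to N$ be
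the orientation double cover. Intersection numbers are computed in $S$. Set
$$d=3g+2b-6,\qquad \kappa=2g+b-3,\qquad k=d-\kappa-1=g+b-4.$$
A maximal multicurve cuts $N$ into $g+b-2$ pants. If $s$ of its curves are
one-sided then it has $(d+s)/2$ curves in all. Since $s\le g$, no multicurve has
more than $\kappa$ components.

{\em Laminations} are geodesic and compactly supported. We view them in $N$ and
also in the projective tangent bundle $T$. Two laminations {\em cross} if they
have leaves meeting transversely. Two minimal laminations are equal, are
disjoint, or cross. The following standard facts~\cite{CEG} pass from $S$ to
$N$. The set of laminations is compact in the Hausdorff topology. Each end of a
leaf accumulates on a minimal sublamination. The support of a limit of measured
laminations lies in every Hausdorff limit of their supports.

Let $\mu$ be a minimal lamination which is not a curve. The closed geodesics
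cutting off the crowns of $N\setminus\mu$ form a multicurve $\bdy Y(\mu)$. Let
$Y(\mu)$ be the component of $N\setminus\bdy Y(\mu)$ containing $\mu$. We say
that $\mu$ {\em fills} $Y(\mu)$, and that $\mu$ is {\em filling} if $Y(\mu)=N$.
When $\mu$ is a curve, let $Y(\mu)$ be its standard open collar. In both cases
$Y(\mu)$ is a connected open neighborhood of $\mu$ and
\begin{equation}\label{Eq:Miss}
\text{every minimal lamination disjoint from $\mu$ misses $Y(\mu)$.}
\end{equation}

The space $\ML(N)$ of measured laminations is the part of $\ML(S)$ fixed by the
deck involution. Weighted multicurves are dense in it~\cite{DN}. The
Hubbard--Masur theorem~\cite{HM,Gar} identifies $\ML(S)$, equivariantly, with
the space of integrable holomorphic quadratic differentials on $S$. This space
has complex dimension $d$, and the deck involution is antilinear. Hence
$\ML(N)\cong\RR^d$, and isometries of $N$ act linearly. The space of rays
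$\PML(N)$ is a sphere of dimension $d-1$. Let $\PF(N)\subset\PML(N)$ consist of
the points with filling support, and let $\EL(N)$ be the set of filling
laminations.

\begin{theorem}\label{Thm:Boundary}
Lifting curves is a quasi-isometric embedding of $\calC(N)$ in $\calC(S)$. It
identifies $\bdy\calC(N)$ with $\EL(N)$. The map $\phi\colon\PF(N)\to\EL(N)$
forgetting measures is a continuous closed surjection with compact convex
fibres. A sequence of curves converges to $\xi\in\EL(N)$ if and only if all of
its accumulation points in $\PML(N)$ lie in $\phi^{-1}(\xi)$. \qed
\end{theorem}

The first sentence is proved by H.\,Masur and S.\,Schleimer~\cite[Section~6]{MS}.
For $S$ the rest is E.\,Klarreich's theorem~\cite{Kla}; see
also~\cite[Section~1]{Gab14}. To pass to $N$, restrict to invariant laminations
and use the density of multicurves. By the Vietoris--Begle theorem, $\phi$
induces an isomorphism on cohomology.

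For minimal laminations we write $\mu_n\to\nu$ if some tangent line of $\nu$ is
a limit of tangent lines of the $\mu_n$. Since $\nu$ is minimal, the same then
holds for every tangent line of $\nu$. Limits in this sense need not be unique.
Here is Kobayashi's observation.

\begin{lemma}\label{Lem:Follow}
Suppose that $\mu_n\to\nu$ and that $\eta_n$ is a minimal lamination not
crossing $\mu_n$. After passing to a subsequence, either $\eta_n\to\nu$ or
every $\eta_n$ is disjoint from $\nu$.
\end{lemma}

\begin{proof}
Let $L$ be the Hausdorff limit of a subsequence of the $\eta_n$. Crossing is an
open condition, so $L$ does not cross $\nu$. If $L$ meets $\nu$ then it contains
$\nu$. Otherwise $\eta_n$ is eventually disjoint from $\nu$.
\end{proof}

The next lemma plays the role of the weak bounded image lemma of~\cite{Sch}.

\begin{lemma}\label{Lem:Pass}
Suppose that the curves $\alpha_n\to\nu$, where $\nu$ is not a curve. Fix a
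vertex $\omega$ and a number $R$. For all large $n$, every edge path of length
at most $R$ from $\omega$ to $\alpha_n$ has a vertex disjoint from $\nu$.
\end{lemma}

\begin{proof}
If not, take a sequence of counterexamples of equal length. Apply
Lemma~\ref{Lem:Follow} to each edge in turn, starting at $\alpha_n$. We find
that the constant sequence $\omega$ tends to $\nu$. This is absurd.
\end{proof}

\section{Outermost laminations}\label{Sec:Outermost}

Our first tool says that the non-filling laminations behave, for the purposes
of cohomology, like a complex of dimension $\kappa-1$.

For minimal laminations, write $\nu\sub\mu$ in either of two situations. The
first is that $\nu=\mu$. The second is that $\mu$ is neither a curve nor
filling, and $\nu$ lies in $Y(\mu)$ or is a component of $\bdy Y(\mu)$. This is
a preorder, and its strict chains have bounded length. Let $[\mu]$ be the set of
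$\nu$ with $\nu\sub\mu\sub\nu$. The class of a non-filling lamination is
determined by a curve or a subsurface, so there are countably many such classes.

\begin{lemma}\label{Lem:Drag}
Suppose that $\nu_n\sub\mu_n$ and $\nu_n\to\nu$. After passing to a
subsequence, either $\mu_n\to\nu$ or $\nu\sub\mu_n$ for all $n$.
\end{lemma}

\begin{proof}
We may assume that $\nu_n\ne\mu_n$. Put $Y_n=Y(\mu_n)$. The components of
$\bdy Y_n$ do not cross $\nu_n$, so Lemma~\ref{Lem:Follow} applies to them.

Suppose first that they are all disjoint from $\nu$. By~\eqref{Eq:Miss} they
miss the connected set $Y(\nu)$. For large $n$ this set meets $\nu_n$, and so
lies in $Y_n$. Thus $\nu\sub\mu_n$.

Otherwise there are components $\gamma_n\subset\bdy Y_n$ with $\gamma_n\to\nu$.
By Lemma~\ref{Lem:Follow} again, either $\mu_n\to\nu$ or $\mu_n$ is disjoint
from $\nu$. In the latter case $\nu$ misses $Y_n$, so it does not cross
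$\gamma_n$. By~\eqref{Eq:Miss}, $\gamma_n$ is not disjoint from $\nu$ when $n$
is large. So $\nu=\gamma_n\sub\mu_n$.
\end{proof}

Given a set $\calS$ of minimal laminations, let $|\calS|\subset T$ be the
closure of their union. A minimal lamination is either disjoint from $|\calS|$
or contained in it. The latter happens exactly when it is a limit of a sequence
from $\calS$.

A {\em family} is a set $\calA$ of minimal laminations which contains all limits
of its sequences, and which contains $\nu$ whenever $\nu\sub\mu\in\calA$. By
Lemma~\ref{Lem:Drag},
$$\langle\calS\rangle=\{\nu : \nu\sub\mu \text{ for some minimal lamination }
\mu\subset|\calS|\}$$
is a family. It is the smallest one containing $\calS$.

Let $K(\calA)\subset\ML(N)$ be the set of measured laminations all of whose
components belong to $\calA$. This is a closed cone, and $K(\emptyset)=\{0\}$.
Let $\kappa(\calA)\le\kappa$ be the largest number of disjoint curves in
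$\calA$. A pair of families $\calB\subset\calA$ is {\em admissible} if
$\calA\setminus\calB$ contains no filling lamination.

\begin{proposition}\label{Prop:Vanish}
If $\calB\subset\calA$ is admissible then
$H^j_c\big(K(\calA)\setminus K(\calB)\big)=0$ for all $j>\kappa(\calA)$.
\end{proposition}

Call $\mu\in\calA\setminus\calB$ {\em maximal} if $\mu\sub\mu'\in\calA$ implies
$\mu'\sub\mu$. Every member of $\calA\setminus\calB$ lies below a maximal one.
Call a maximal $\mu$ {\em outermost} if no member of $[\mu]$ is a limit of
laminations $\nu_n\in\calA$ with $\nu_n\not\sub\mu$.

\begin{lemma}\label{Lem:Outermost}
If $\calB\subsetneq\calA$ is admissible then $\calA\setminus\calB$ has an
outermost member.
\end{lemma}

\begin{proof}
Suppose not. We first show that each maximal class $c$ has a member $\mu^*$ with
the following property:
\begin{quote}
for every open $O\subset T$ meeting $\mu^*$ there is a maximal class $c'\ne c$
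all of whose members meet $O$.
\end{quote}
Choose $\mu^*\in c$ and $\nu_n\in\calA$ with $\nu_n\not\sub\mu^*$ and
$\nu_n\to\mu^*$. As $\mu^*\notin\calB$, we may assume that $\nu_n\notin\calB$.
Let $c_n'$ be a maximal class above $\nu_n$. Then $c_n'\ne c$. Suppose that
every $c_n'$ has a member $\mu_n$ missing $O$. By Lemma~\ref{Lem:Drag} we have
$\mu^*\sub\mu_n$ for some $n$. This contradicts the maximality of $\mu^*$. The
property follows.

Choose representatives $\eta_1,\eta_2,\ldots$ for the maximal classes. We now
construct maximal classes $c_i$ and open sets $O_i\subset T$ such that every
member of $c_i$ meets $O_i$. Start with $O_1=T$ and any $c_1$. Given $c_i$ and
$O_i$, take $\mu^*\in c_i$ as above and a point $v\in\mu^*\cap O_i$. Let
$O_{i+1}$ be a precompact neighborhood of $v$, of diameter less than $1/i$,
whose closure
\begin{itemize}
\item lies in $O_i$ and misses $|\calB|$;
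\item misses $|\langle\eta_j\rangle|$ for each $j\le i$ with $\eta_j\notin c_i$;
\item consists of lines whose geodesics return to $O_i$ after travelling a
distance greater than $i$.
\end{itemize}
The second condition can be met because $\mu^*$ is maximal. The third can be met
because the leaves of $\mu^*$ are recurrent. Take $c_{i+1}\ne c_i$ from the
property above, applied to $O_{i+1}$.

The sets $O_i$ shrink to a point $v_\infty$ of $|\calA|$. So $v_\infty$ is
tangent to a leaf of a Hausdorff limit of members of $\calA$. By the third
condition this leaf accumulates on $v_\infty$. Hence $v_\infty$ lies in a
minimal lamination $\mu_\infty$, and $\mu_\infty\in\calA$. By the first
condition $\mu_\infty\notin\calB$. Consecutive classes $c_i$ differ, so the
second condition gives $\mu_\infty\not\sub\eta_j$ for every $j$. But every member
of $\calA\setminus\calB$ lies below some $\eta_j$.
\end{proof}

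\begin{proof}[Proof of Proposition~\ref{Prop:Vanish}]
We induct on $\kappa(\calA)$. If it is zero then all members of $\calA$ are
filling, so $\calA=\calB$ and there is nothing to prove.

Suppose that $x$ is a non-zero class of degree $j>\kappa(\calA)\ge1$. Consider
the families $\calA'$ between $\calB$ and $\calA$ for which $x$ has non-zero
restriction to $K(\calA')\setminus K(\calB)$. By the continuity of \v{C}ech
cohomology, the intersection of a chain of these is another such family. So Zorn's
lemma gives a minimal one. We rename it $\calA$; this does not increase
$\kappa(\calA)$.

Let $\mu\in\calA\setminus\calB$ be outermost. We will find a family $\calA'$
with $\calB\subset\calA'\subsetneq\calA$ such that the open subset
$W=K(\calA)\setminus K(\calA')$ has $H_c^j(W)=0$. By the long exact sequence,
$x$ then survives restriction to $K(\calA')\setminus K(\calB)$. This contradicts
minimality.

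Suppose first that $\mu$ is a curve. Since it is outermost,
$\calA'=\calA\setminus\{\mu\}$ is a family. Let $\calA_\mu$ consist of the
members of $\calA$ disjoint from $\mu$. This set contains its limits
by~\eqref{Eq:Miss}. It is closed downwards because $\mu$, being maximal, is not
a component of $\bdy Y(\nu)$ for any $\nu\in\calA$. So $\calA_\mu$ is a family.
It has no filling member, and $\kappa(\calA_\mu)<\kappa(\calA)$. Splitting off
the weight on $\mu$ gives a homeomorphism
$$W\cong K(\calA_\mu)\times(0,\infty).$$
Therefore $H^j_c(W)\cong H_c^{j-1}(K(\calA_\mu))$. This vanishes by induction,
applied to $\emptyset\subset\calA_\mu$; as $j-1\ge1$, the origin contributes
nothing.

Now suppose that $\mu$ is not a curve, and put $Y=Y(\mu)\ne N$. Let $\calS$
consist of
\begin{enumerate}
\item the members of $\calB$,
\item the members of $\calA$ not contained in $Y$, and
\item the members of $\calA$ which are disjoint from some member of $\calA$
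crossing $\bdy Y$.
\end{enumerate}
Put $\calA'=\langle\calS\rangle\subset\calA$. We claim that $\mu\notin\calA'$.
Otherwise, by maximality, some $\mu^*\in[\mu]$ is a limit of laminations
$\nu_n\in\calS$, which we may take to be all of one type. Type (1) is impossible
because $\mu^*\notin\calB$. Type (2) is impossible because $\mu$ is outermost
and the components of $\bdy Y$ do not tend to $\mu^*$. For type (3), let
$\eta_n\in\calA$ cross $\bdy Y$ and be disjoint from $\nu_n$. Then $\eta_n$
meets $Y$, so it is not disjoint from $\mu^*$. Lemma~\ref{Lem:Follow} gives
$\eta_n\to\mu^*$ along a subsequence. Again this is impossible because $\mu$ is
outermost. The claim follows.

Fix a component $\gamma$ of $\bdy Y$. It belongs to $\calA'$. Each
$\lambda\in W$ has a component outside $\calS$. By (2) that component lies in
$Y$, and by (3) no other component of $\lambda$ crosses $\gamma$. So we may
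change the weight of $\gamma$ in $\lambda$ to any non-negative number without
leaving $W$. By~\eqref{Eq:Miss} this weight is a continuous function on $W$.
Hence $W\cong W_0\times[0,\infty)$, where $W_0$ is the set on which the weight
is zero. Such a product has no compactly supported cohomology.
\end{proof}

Let $\Omega(\calA)\subset\PML(N)$ be the open set of rays not in $K(\calA)$.
Apply Poincar\'e--Alexander duality in the $d$--manifold
$\ML(N)\setminus K(\calB)$. For admissible pairs, Proposition~\ref{Prop:Vanish}
becomes
\begin{equation}\label{Eq:Dual}
H_i\big(\Omega(\calB),\Omega(\calA)\big)=0\qquad\text{for all } i\le k.
\end{equation}
The next lemma shows that there are enough sets $\Omega(\calA)$.

\begin{lemma}\label{Lem:Cofinal}
Let $\calB$ be a family. Let $C\subset\PML(N)$ be a compact set whose filling
points all have support in $\calB$. Then there is an admissible pair
$\calB\subset\calA$ with $\Omega(\calA)\cap C=\emptyset$. Any isometry of $N$
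preserving $\calB$ and $C$ also preserves $\calA$.
\end{lemma}

\begin{proof}
Let $\calA$ be the smallest family containing $\calB$ and all components of all
points of $C$. Suppose that $\nu\in\calA\setminus\calB$ is filling. Then $\nu$
is a limit of components of points $\lambda_n\in C$. We may assume that
$\lambda_n$ converges to $\lambda\in C$. Some Hausdorff limit of the supports
contains both $\nu$ and the support of $\lambda$. As $\nu$ is filling, these are
equal. So $\nu\in\calB$, a contradiction.
\end{proof}

\begin{corollary}\label{Cor:Acyclic}
The space $\PF(N)$ is non-empty, and its reduced cohomology vanishes in degrees
less than $k$.
\end{corollary}

\begin{proof}
By Lemma~\ref{Lem:Cofinal} the sets $\Omega(\calA)$, where $\calA$ has no
filling member, are cofinal among the neighborhoods of $\PF(N)$. Since
$\Omega(\emptyset)$ is a sphere of dimension $d-1\ge k$,
equation~\eqref{Eq:Dual} shows that they are non-empty and have no reduced
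homology below degree $k$. The cohomology of $\PF(N)$ is the direct limit of the
cohomology of its neighborhoods.
\end{proof}

\begin{corollary}\label{Cor:Connected}
Suppose that $k\ge1$. If $\calB$ is a family and $\Omega_0$ is a component of
$\Omega(\calB)$ then $\Omega_0\cap\PF(N)$ is connected.
\end{corollary}

\begin{proof}
If not, there are disjoint open sets $V_1,V_2\subset\Omega_0$ which cover
$\Omega_0\cap\PF(N)$ and which both meet it. Let $C$ be the complement, in
$\PML(N)$, of the union of $V_1$, $V_2$, and the other components of
$\Omega(\calB)$. Take $\calA$ from Lemma~\ref{Lem:Cofinal}. Then
$\Omega(\calA)\cap\Omega_0$ lies in $V_1\cup V_2$ and contains
$\Omega_0\cap\PF(N)$. But it is connected, by~\eqref{Eq:Dual} with $i=1$.
\end{proof}

\begin{remark}
This section makes no use of non-orientability beyond the values of $d$ and
$\kappa$. For an orientable surface $d=2\kappa$, and we recover a cohomological
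form of Gabai's connectivity theorem.
\end{remark}

\section{Walking away from a ball}\label{Sec:Walk}

The second tool is the non-orientable form of~\cite[Proposition~3.1]{Sch}.

\begin{proposition}\label{Prop:Walk}
Suppose that $g+b\ge5$ and that $d_N(\omega,\alpha)=n\ge1$. Then there is a
vertex $\delta$ with $d_N(\omega,\delta)=n+1$, joined to $\alpha$ by a path of
length at most two which avoids $B(\omega,n-1)$.
\end{proposition}

\begin{proof}
Call a subsurface $X$ {\em large} if $\chi(X)\le-2$. A large connected
subsurface is filled by a minimal lamination. This is classical if it is
orientable, and is Corollary~\ref{Cor:Acyclic} if it is not. Since
$\chi(N)\le-3$, the complement of any curve has a large component.

Call a curve {\em good} if it is non-separating or cuts off a twice-punctured
disk. One-sided curves are good. If $\beta$ is good then $\beta$ is the only
curve missing the large component of $N\setminus\beta$.

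Let $X$ be a large component of $N\setminus\alpha$, filled by $\nu$. Choose
curves $\beta_i\to\nu$ in $X$. If $\beta_i$ is not good, consider the side of
$\beta_i$ not containing $\alpha$. This side is either non-planar or a disk with
at least three punctures, so it contains a good curve. By
Lemma~\ref{Lem:Follow} we may therefore assume that all $\beta_i$ are good.

We have $d_N(\omega,\beta_i)\le n+1$. Take $\beta=\beta_i$ with $i$ large. By
Lemma~\ref{Lem:Pass}, a geodesic from $\omega$ to $\beta$ has a vertex missing
$X$. That vertex is equal or adjacent to $\alpha$, and it is not $\beta$. Hence
$d_N(\omega,\beta)\ge n$. If the distance is $n+1$, take $\delta=\beta$.

Otherwise, repeat the argument in the large component $Z$ of $N\setminus\beta$.
We obtain a curve $\delta\subset Z$ such that a geodesic from $\omega$ to
$\delta$ has a vertex missing $Z$. This vertex must be $\beta$. So
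$d_N(\omega,\delta)=n+1$.
\end{proof}

\section{A mirror}

We now show that Corollary~\ref{Cor:Acyclic} is sharp. Remove $g+b$ round disks,
centered on the equator, from a round sphere. Identify antipodal points on $g$
of the boundary circles. The result is $N$, and reflection in the equator
descends to an involution $\sigma$ of $N$.

The involution preserves each of the $g$ one-sided curves just created. For
$2\le j\le g+b-2$ it also preserves a curve surrounding the first $j$ holes.
Together these are $\kappa$ disjoint curves. Choose the hyperbolic metric so
that $\sigma$ is an isometry. Then $\sigma$ is a reflection along some simple
geodesic $m$, which is closed or has both ends in cusps.

\begin{lemma}\label{Lem:Mirror}
No filling lamination is invariant under $\sigma$. Each component of an
invariant multicurve crosses $m$ at most twice.
\end{lemma}

\begin{proof}
Suppose that a leaf $\ell$ of an invariant lamination crosses $m$. Then
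$\sigma(\ell)$ meets $\ell$, so $\sigma$ preserves $\ell$ and reverses its
direction. Thus $\sigma$ fixes two points of $\ell$ if $\ell$ is closed, and
only one point otherwise. A filling lamination crosses $m$. Its leaves are not
closed and, being dense, they cross $m$ infinitely often.
\end{proof}

Write $\ML(N)=E_+\oplus E_-$ for the decomposition into eigenspaces of $\sigma$.
The subspace $E_+$ contains all weightings of our $\kappa$ curves. So
$\dim E_+\ge\kappa$ and $\dim E_-\le k+1$. Let $V\subset\PML(N)$ be the set of
rays not in $E_+$. By Lemma~\ref{Lem:Mirror} it is a neighborhood of $\PF(N)$.
Projection to $E_-$, followed by an inclusion of spheres, gives a map
$$f\colon V\to \mathbb{S}^k\qquad\text{with}\qquad f\circ\sigma=-f.$$

\begin{proposition}\label{Prop:Sharp}
The generator of $\widetilde H^k(\mathbb{S}^k)$ pulls back under $f$ to a
non-zero class on $\PF(N)$.
\end{proposition}

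\begin{proof}
By Lemma~\ref{Lem:Cofinal}, the $\sigma$--invariant sets
$\Omega(\calA)\subset V$, where $\calA$ has no filling member, are cofinal among
the neighborhoods of $\PF(N)$. Each is non-empty and has no reduced homology
below degree $k$. So there is an equivariant, augmentation-preserving chain map
from the cellular chains of $\mathbb{S}^k$ to the singular chains of
$\Omega(\calA)$. By the chain form of Borsuk's antipodal theorem, its
composition with $f$ has odd degree. Hence the class is non-zero on each of
these neighborhoods, and so in the direct limit.
\end{proof}

\section{The Birman fibres}\label{Sec:Birman}

The last tool shows that adding a puncture to a closed surface adds a dimension.
Fix $g\ge4$ and write $N=N_{g,0}$ and $\dot N=N_{g,1}$. Filling in the puncture
sends each curve $\alpha\subset\dot N$ to an essential loop
$\rho(\alpha)\subset N$. Dragging the puncture around loops gives the {\em
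point-pushing subgroup} of the mapping class group of $\dot N$. Its elements
$\psi$ satisfy $\rho(\psi(\alpha))=\rho(\alpha)$.

This subgroup is infinite and normal. Its lift to the orientation cover is
irreducible, since a canonical reduction system would descend to a multicurve
invariant under all mapping classes of $\dot N$. By Ivanov's theorem~\cite{Iva},
an infinite irreducible subgroup contains a pseudo-Anosov element. So some
point-push $\psi$ is pseudo-Anosov. (For orientable surfaces this is due to
I.\,Kra~\cite{Kra}.)

Realize each $\lambda\in\ML(N)$ as a measured foliation, using the
Hubbard--Masur differential for a fixed conformal structure. A point $z$ of the
universal cover of $N$ specifies a puncture, together with a marking of the
punctured surface. So $\lambda$ determines $\Psi(\lambda,z)\in\ML(\dot N)$. The
map $\Psi$ is continuous, and $\Psi(\cdot,z)$ is a linear injection in
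Hubbard--Masur coordinates. Moving $z$ by a deck transformation changes
$\Psi(\lambda,z)$ by the corresponding point-push. Since a puncture only
restricts homotopies,
\begin{equation}\label{Eq:Forget}
\iota\big(\alpha,\Psi(\lambda,z)\big)\ge\iota\big(\rho(\alpha),\lambda\big)
\qquad\text{for every curve }\alpha\subset\dot N.
\end{equation}

It follows that $\Psi(\lambda,z)$ is filling whenever $\lambda$ is. The converse
also holds, because a cycle of leaves and saddle connections can be pushed off
$z$ at arbitrarily small cost in transverse measure. Finally, suppose that
$\Psi(\lambda,z)$ and $\Psi(\lambda',z)$ are filling and have the same support.
Then these foliations are topologically equivalent, up to Whitehead moves.
Neither has a one-pronged singularity at $z$, so they remain equivalent when $z$
is forgotten. Thus $\lambda$ and $\lambda'$ have the same support.

As in~\cite{Sch}, we use a power of $\psi$ to swing far along the fibre.

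\begin{lemma}\label{Lem:Swing}
There are points $z_0,z_1$ such that
$\iota\big(\Psi(\lambda,z_0),\Psi(\lambda',z_1)\big)>0$ for all non-zero
$\lambda$ and $\lambda'$.
\end{lemma}

\begin{proof}
Fix $z_0$ and let $P\subset\PML(\dot N)$ be the compact image of $\PML(N)$ under
$\Psi(\cdot,z_0)$. Let $\mu^+$ and $\mu^-$ be the attracting and repelling fixed
points of $\psi$.

Suppose that $\Psi(\lambda,z_0)$ represents $\mu^\pm$. Choose $\alpha$ with
$\iota(\rho(\alpha),\lambda)>0$. Then
$\iota(\psi^{\pm n}(\alpha),\Psi(\lambda,z_0))$ tends to zero, while
$\rho(\psi^{\pm n}(\alpha))$ is constant. This contradicts~\eqref{Eq:Forget}.
So $P$ contains neither fixed point.

As $\mu^+$ is filling and uniquely ergodic, it has positive intersection with
every point of $P$. The sets $\psi^n(P)$ converge uniformly to $\mu^+$. So for
large $n$ every point of $\psi^n(P)$ has positive intersection with every point
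of $P$. Take $z_1$ to be the corresponding translate of $z_0$.
\end{proof}

\begin{proposition}\label{Prop:PlusOne}
Let $X\subset\PF(N)$ be closed. Suppose that some class $x\in H^j(\phi(X))$ has
non-zero pullback to $X$. Then $\dim\EL(\dot N)\ge j+1$.
\end{proposition}

\begin{proof}
Join the points of Lemma~\ref{Lem:Swing} by a path $z_t$. Define
$$h_t\colon X\to\EL(\dot N),\qquad h_t(\lambda)=\phi\big(\Psi(\lambda,z_t)\big).$$
Each $\Psi(\cdot,z_t)$ embeds $X$ as a closed subset of $\PF(\dot N)$, so each
$h_t$ is a closed map. Thus $W_0=h_0(X)$ and $W_1=h_1(X)$ are closed. By
Lemma~\ref{Lem:Swing} they are disjoint.

We saw above that $h_0(\lambda)$ determines $\phi(\lambda)$. As $h_0$ is closed,
this defines a continuous map $W_0\to\phi(X)$. Let $y\in H^j(W_0\sqcup W_1)$ be
the pullback of $x$ on $W_0$ and zero on $W_1$. If $\dim\EL(\dot N)\le j$ then
$y$ extends to a class $\bar y$ on $\EL(\dot N)$. But then $h_0^*\bar y\ne0$ and
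$h_1^*\bar y=0$, although $h_0$ and $h_1$ are homotopic.
\end{proof}

\section{Proving the theorems}

We return to a general $N=N_{g,b}$ with $g+b\ge4$.

\begin{theorem}\label{Thm:Ends}
If $g+b\ge5$ then the complement of every ball in $\calC(N)$ spans a connected
complex, and $\bdy\calC(N)$ is path connected and linearly connected. If
$g+b=4$ then $\calC(N)$ has more than one end and $\bdy\calC(N)$ is
disconnected.
\end{theorem}

\begin{proof}
Suppose that $g+b\ge5$. We begin with linear connectivity. This property is
invariant under quasi-symmetries. By Theorem~\ref{Thm:Boundary} and~\cite{BS},
we may therefore use a visual metric coming from $\calC(S)$. So we measure
Gromov products in $\calC(S)$, from a base vertex $o$, and we identify curves
with their lifts. The constants $c_i$ below depend only on $N$.

Fix distinct $\xi,\eta\in\EL(N)$ and put $R=(\xi|\eta)$. Join them by a
bi-infinite edge path $\Gamma$ in $\calC(N)$ which is a uniform quasi-geodesic.
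Each vertex $\alpha$ of $\Gamma$ satisfies $(\alpha|\xi)\ge R-c_1$. Set
$$\calS=\{\zeta\in\EL(N):(\zeta|\xi)\le R-c_2\},\qquad\calB=\langle\calS\rangle.$$
We claim that, if $c_2$ is large enough, then $\calB$ contains neither $\xi$,
nor $\eta$, nor any vertex of $\Gamma$.

If $\zeta_n\to\zeta$ and $\zeta$ is filling, then every limit of measures on the
$\zeta_n$ is supported on $\zeta$. So $\zeta_n$ converges to $\zeta$ in the
boundary. This deals with $\xi$ and $\eta$.

Now suppose that a vertex $\alpha$ of $\Gamma$ satisfies $\alpha\sub\mu$, where
$\zeta_n\to\mu$ and $\zeta_n\in\calS$. Then $\mu$ is not filling. Let
$Y\subset S$ be the subsurface, possibly an annulus, filled by a component of
the lift of $\mu$. The subsurface projections of $\zeta_n$ to $Y$ leave every
bounded set. The Bounded Geodesic Image Theorem~\cite[Theorem~3.1]{MM} says that
a geodesic all of whose vertices cut $Y$ has uniformly bounded projection to
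$Y$. So, for large $n$, geodesics from $o$ towards $\zeta_n$ have a vertex
missing $Y$. Such a vertex is boundedly close to $\alpha$. Hence
$(\zeta_n|\alpha)\ge R-c_3$, and so $(\zeta_n|\xi)\ge R-c_4$, with $c_4$
independent of $c_2$. Taking $c_2>c_4$ proves the claim.

Each edge of $\Gamma$ gives an arc of weighted multicurves in $\PML(N)$. By the
claim these arcs lie in $\Omega(\calB)$, and so in one component $\Omega_0$. The
two ends of $\Gamma$ accumulate on measures supported on $\xi$ and on $\eta$.
These measures lie in $\Omega(\calB)$, hence in $\Omega_0$. By
Corollary~\ref{Cor:Connected} the set $\phi(\Omega_0\cap\PF(N))$ is connected.
It contains $\xi$ and $\eta$ and it misses $\calS$. So its diameter is at most a
fixed multiple of the distance from $\xi$ to $\eta$.

Thus $\bdy\calC(N)$ is connected and locally connected. It is also complete. By
the Mazurkiewicz--Moore theorem its connected open subsets are path connected.
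Passing to small neighborhoods of the connected sets just found gives the
required paths.

Next fix a ball $B=B(\omega,r)$. Geodesics joining vertices of large Gromov
product at $\omega$ avoid $B$. So each boundary point determines a component of
the complement of $B$, and this assignment is locally constant. Since the
boundary is connected, it is constant. Iterating Proposition~\ref{Prop:Walk}
joins any vertex outside $B$ to the boundary, by a quasi-geodesic ray avoiding
$B$. So there is only one component.

Finally suppose that $g+b=4$, so that $k=0$. Then $f$ takes values in
$\mathbb{S}^0=\{\pm1\}$, and both values occur on $\PF(N)$. As $f$ is constant
on the fibres of $\phi$, the boundary is disconnected.

Let $D$ be the set of curves belonging to $\sigma$--invariant multicurves. The
arc of weighted multicurves along an edge with no endpoint in $D$ misses $E_+$.
So $f$ is constant on each component of the complex spanned by the vertices
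outside $D$.

If $m$ is closed, let $\gamma=m$. Otherwise let $\gamma$ be a curve in the
frontier of a neighborhood of $m$ and its cusps; one exists because
$\chi(N)=-2$. By Lemma~\ref{Lem:Mirror}, each member of $D$ crosses $\gamma$ at
most four times. There are finitely many such pairs of curves up to
homeomorphism. So $D$ lies in a ball. Rays to boundary points of opposite sign
end in distinct unbounded components of the complement of this ball.
\end{proof}

\begin{theorem}\label{Thm:Cohomology}
The reduced cohomology of $\bdy\calC(N)$ vanishes in degrees less than $g+b-4$
and is non-zero in degree $g+b-4$.
\end{theorem}

\begin{proof}
The spaces $\bdy\calC(N)$ and $\PF(N)$ have the same cohomology. Apply
Corollary~\ref{Cor:Acyclic} and Proposition~\ref{Prop:Sharp}.
\end{proof}

\begin{theorem}\label{Thm:Dimension}
If $g\ge4$ is even and $b\le1$ then $\dim\bdy\calC(N)\ge g+b-3$, and
$\bdy\calC(N)$ is not a N\"obeling space.
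\end{theorem}

\begin{proof}
As $g$ is even, the projective plane has a double cover branched over $g$
points. The cover is non-orientable and has Euler characteristic $2-g$, so it is
$N_{g,0}$. Let $\tau$ be the deck involution.

Pulling back foliations identifies $\PML(N_{1,g})$ with the fixed set of $\tau$
in $\PML(N_{g,0})$. A foliation is filling if and only if its pullback is. To
see this, note that a curve of zero intersection lifts. Conversely, a
non-filling invariant foliation has zero intersection with an invariant
multicurve. This descends to curves and to arcs between branch points, and each
such arc is surrounded by a curve.

So the fixed set $X\subset\PF(N_{g,0})$ of $\tau$ is homeomorphic to
$\PF(N_{1,g})$. By Proposition~\ref{Prop:Sharp} we have $H^{g-3}(X)\ne0$. The
map $X\to\phi(X)$ is closed with compact convex fibres, so it is an isomorphism
on cohomology. Therefore
$$\dim\EL(N_{g,0})\ge\dim\phi(X)\ge g-3.$$
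Proposition~\ref{Prop:PlusOne} now gives $\dim\EL(N_{g,1})\ge g-2$.

The N\"obeling space of dimension $n$ is $(n-1)$--connected and locally
$(n-1)$--connected. So it has no reduced cohomology in degrees less than its
dimension. By Theorem~\ref{Thm:Cohomology}, $\bdy\calC(N)$ does have such
cohomology, in degree $g+b-4$.
\end{proof}

\end{document}
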